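# A converse to the equality of 3-manifold invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** In positive characteristic, the state sum invariant of every group-theoretical fusion category of non-zero dimension is the Kuperberg invariant of an involutory Hopf algebra. In characteristic two this extends to all weakly group-theoretical categories. It can hold only for integral categories.

## Introduction

The aim of this paper is to reverse a known comparison between two families of invariants of 3-manifolds.

Throughout, $\mathbb F$ is an algebraically closed field and $M$ is a closed, connected, oriented 3-manifold. A finite-dimensional Hopf algebra $A$ over $\mathbb F$ with $S^2=1$ and $\dim A\ne0$ in $\mathbb F$ determines an invariant $K_A(M)$ [Kuperberg 1991]. A spherical fusion category $\mathcal C$ with $\dim\mathcal C\neq0$ determines a state sum invariant $Z_{\mathcal C}(M)$ [Barrett and Westbury 1996]. Put $I_{\mathcal C}(M)=Z_{\mathcal C}(M)\dim\mathcal C$. Barrett and Westbury [1995] proved that
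$$K_A(M)=I_{\operatorname{Rep}A}(M).\tag1$$

Say that $I_{\mathcal C}$ is *realised* if there is an involutory Hopf algebra $B$ over $\mathbb F$, of non-zero dimension, with $K_B(M)=I_{\mathcal C}(M)$ for all $M$. In characteristic zero this already fails for a category with two simple objects, as the example at the end shows.

Suppose that $\operatorname{Rep}A$ is faithfully graded by a group $G$. Multiplying its associator by a 3-cocycle $\omega$ on $G$ gives a new category, called a *cocycle twist* of $\operatorname{Rep}A$. When $A$ is the algebra of functions on $G$, this is the category $\operatorname{Vec}_G^\omega$, and its state sum is the invariant of Dijkgraaf and Witten [1990].

A fusion category is *group-theoretical* if it is Morita equivalent to some $\operatorname{Vec}_G^\omega$. It is *weakly group-theoretical* if it is Morita equivalent to a category obtained from $\operatorname{Vec}$ by repeated graded extensions. It is *integral* if its objects have integer Frobenius–Perron dimensions.

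**Theorem.** *Let $\mathbb F$ have characteristic $p>0$, and let $\mathcal C$ be a spherical fusion category over $\mathbb F$ with $\dim\mathcal C\ne0$.*

*(i) If $\mathcal C$ is Morita equivalent to a cocycle twist of $\operatorname{Rep}A$, for an involutory Hopf algebra $A$ of non-zero dimension, then $I_{\mathcal C}$ is realised. In particular, $I_{\mathcal C}$ is realised for every group-theoretical $\mathcal C$.*

*(ii) If $p=2$, then $I_{\mathcal C}$ is realised for every weakly group-theoretical $\mathcal C$.*

*(iii) If $I_{\mathcal C}$ is realised, then $\mathcal C$ is integral.*

So the scope of Kuperberg's construction is wider than (1) suggests. It includes the state sums of categories which are not Morita equivalent to the modules of any Hopf algebra. Part (i) comes from a formula, valid in every characteristic, which reduces to (1) when the grading is trivial.

In characteristic two, the only categories left undecided are integral ones which are not weakly group-theoretical. Etingof, Nikshych and Ostrik [2011] ask whether there are any. In this characteristic the Reshetikhin–Turaev invariants of weakly group-theoretical modular categories also turn out to be Kuperberg invariants. For odd $p$, the theorem does not decide the integral categories outside (i).

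The equality (1) has been extended in several ways. Costantino, Geer, Patureau-Mirand and Turaev [2020] recover both sides from one construction for unimodular categories. Chang and Cui [2019], Reina [2025], and Bridges, Cui and Geer [2026] compare non-semisimple versions with surgery invariants of the double or the centre. Sözer and Virelizier [2026] consider flat 2-bundles. In these comparisons both invariants are built from the same algebra or category. Here the category is given and a Hopf algebra has to be found.

Several ingredients of the proof are known. A cocycle becomes trivial on an extension with abelian kernel [Opolka 1993; Tachikawa 2020]. Such an extension lies in a wreath product, by the Kaloujnine–Krasner theorem. An exact factorisation of a group leads to a Hopf algebra [Kac 1968; Ostrik 2003]. Part (ii) uses the theorem of Natale [2018] on cores, which Green and Nikshych [2019] applied to braid group representations, and a version of Zarhin's trick. The new point is that these enlargements change each term of the state sum by a factor which can be made equal to $1$ in characteristic $p$.

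## The invariants

The two invariants are recalled first. The Hopf algebras are then constructed and the theorem is proved.

Some facts about fusion categories are needed; the general reference is [Etingof, Gelaki, Nikshych and Ostrik 2015]. Morita equivalent categories have the same Frobenius–Perron dimension and braided equivalent centres. The centre $\mathcal Z(\mathcal C)$ is semisimple if and only if $\dim\mathcal C\ne0$ [Douglas, Schommer-Pries and Snyder 2020]. All fusion categories below have non-zero dimension.

In characteristic zero the following also hold [Etingof, Nikshych and Ostrik 2005, 2011]. Categories with braided equivalent centres are Morita equivalent. A category is integral if and only if its centre is. If $\operatorname{FPdim}\mathcal C$ is an integer, then it equals $\dim\mathcal C$, and there is a spherical structure with $\dim a=\operatorname{FPdim}a$ for all $a$. This structure is called *standard*.

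Suppose that $\mathbb F$ has characteristic $p$. Let $\mathbb L$ be an algebraic closure of the fraction field of the Witt vectors of $\mathbb F$. Its valuation ring $\mathcal O$ has residue field $\mathbb F$. Fusion categories of non-zero dimension, their braidings, and tensor functors between them lift uniquely to the Witt vectors [Etingof, Nikshych and Ostrik 2005, §9; Etingof 2018]. Write $\widehat{\mathcal C}$ for the resulting category over $\mathbb L$. Lifting preserves the fusion rules and commutes with taking the centre. It therefore preserves Morita equivalence, integrality and the property of being weakly group-theoretical.

A spherical structure is an isomorphism of tensor functors, so it lifts to a pivotal structure. The ratio of left to right dimensions in the lift is a character of the universal grading group, and it reduces to $1$. The order of this group is prime to $p$, because $\dim\mathcal C\neq0$. Hence the character is trivial and the lift is spherical.

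Gradings are always faithful. If $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$, then $\dim\mathcal C=|G|\dim\mathcal C_1$. The fibre product of two $G$-graded categories is
$$\mathcal C\times_G\mathcal C'=\bigoplus_{g\in G}\mathcal C_g\boxtimes\mathcal C'_g\subset\mathcal C\boxtimes\mathcal C'.$$
It is $G$-graded, and it is spherical if the factors are. The twist of $\mathcal C$ by $\omega$ is $\mathcal C\times_G\operatorname{Vec}_G^\omega$.

### The state sum invariant

Triangulate $M$ and order its vertices. Let $v$ be the number of vertices and $E$ the set of edges. A labelling $l$ assigns a simple object of $\mathcal C$ to each edge. Each triangle then carries the space $\operatorname{Hom}(l(02),l(12)\otimes l(01))$, and each tetrahedron carries a tensor built from the associator. Contracting these tensors gives a scalar $Z(M,l)$, and
$$Z_{\mathcal C}(M)=(\dim\mathcal C)^{-v}\sum_l Z(M,l)\prod_{e\in E}\dim l(e).\tag2$$
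In characteristic $p$, this formula shows that $I_{\widehat{\mathcal C}}(M)$ lies in $\mathcal O$ and reduces to $I_{\mathcal C}(M)$.

Now let $\mathcal C$ be graded by $G$. Call a map $c\colon E\to G$ *flat* if $c(02)=c(12)c(01)$ on every triangle. A labelling contributes to (2) only if its degree is flat. For flat $c$, put
$$u_{\mathcal C}(c)=(\dim\mathcal C_1)^{1-v}\sum_{\deg l=c}Z(M,l)\prod_{e\in E}\dim l(e).$$
Then
$$I_{\mathcal C}(M)=|G|^{1-v}\sum_{c}u_{\mathcal C}(c).\tag3$$
A labelling for a fibre product is a pair of labellings of the same degree, and its weight is the product of their weights. Therefore
$$u_{\mathcal C\times_G\mathcal C'}(c)=u_{\mathcal C}(c)\,u_{\mathcal C'}(c).\tag4$$

There is also a surgery formula [Turaev and Virelizier 2010]. The centre $\mathcal Z(\mathcal C)$ is modular. If $M$ is obtained by surgery on a framed link $\Lambda$ with $k$ components, then
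$$I_{\mathcal C}(M)=(\dim\mathcal C)^{-k}\sum_{x_1,\dots,x_k}\langle\Lambda;x_1,\dots,x_k\rangle\prod_i\dim x_i.\tag5$$
Here the $x_i$ run over the simple objects of $\mathcal Z(\mathcal C)$, and the bracket is the invariant of the coloured link.

No novelty is claimed for the following consequence of (5).

**Lemma 1.** *The invariant $I_{\mathcal C}$ does not depend on the spherical structure. If $\mathcal C$ and $\mathcal C'$ are spherical, integral and Morita equivalent, then $I_{\mathcal C}=I_{\mathcal C'}$.*

*Proof.* By lifting, it is enough to work in characteristic zero. Two spherical structures differ by a tensor automorphism $s$ of the identity functor which acts on each simple object by a sign. It also acts by a sign $s(x)$ on each simple object $x$ of the centre. Let $z\in\mathcal Z(\mathcal C)$ be the unit object of $\mathcal C$ with half-braiding $s$. Then $z$ is invertible, its dimension and twist are $1$, and its double braiding with $x$ is $s(x)$.

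Let $(\ell_{ij})$ be the linking matrix of $\Lambda$. Changing the spherical structure multiplies $\dim x_i$ by $s(x_i)$ and the bracket by $\prod s(x_i)^{\ell_{ii}+1}$. So it multiplies the summand of (5) by $\prod s(x_i)^{\ell_{ii}}$.

The diagonal of a symmetric matrix over $\mathbb Z/2$ lies in its image. Choose $\epsilon_j\in\{0,1\}$ with $\sum_j\ell_{ij}\epsilon_j\equiv\ell_{ii}$ modulo $2$ for all $i$. The substitution $x_j\mapsto z^{\epsilon_j}\otimes x_j$ permutes the colourings, and it multiplies the original summand by the same sign $\prod s(x_i)^{\ell_{ii}}$. The two sums are therefore equal.

For the second statement, give both categories their standard structures. A braided equivalence of the centres preserves Frobenius–Perron dimensions, and hence dimensions. A spherical structure is determined by the dimensions of the simple objects, so this is an equivalence of ribbon categories. Since also $\dim\mathcal C=\dim\mathcal C'$, the result follows from (5). ∎

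### The Kuperberg invariant

Take a Heegaard diagram of genus $g$ for $M$, with $g$ lower and $g$ upper circles. Normalise the integral of $A$ to have counit $1$, and the cointegral to have value $1$ on the unit. Each lower circle carries the iterated coproduct of the integral, with one factor at each crossing. The antipode is applied at the negative crossings. The factors along each upper circle are multiplied in order and evaluated by the cointegral. The resulting scalar, multiplied by $(\dim A)^g$, is $K_A(M)$. The proof of the theorem uses this definition only through (1).

One fact about Hopf algebras is required. If the Drinfeld double of $B$ is semisimple, then $B$ is semisimple and cosemisimple [Radford 1993]. It is then involutory and has non-zero dimension [Etingof and Gelaki 1998].

### The construction of the Hopf algebras

In this subsection $\mathbb F$ has any characteristic. Let $A$ be involutory of non-zero dimension, with $\operatorname{Rep}A$ graded by $G$. Let $n$ be a positive integer which is non-zero in $\mathbb F$, and let $\omega$ be a normalised 3-cocycle on $G$ with values in the $n$-th roots of unity. Write $\mathcal C$ for the twist of $\operatorname{Rep}A$ by $\omega$.

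Let $R$ be the $G$-module of all functions $G\to\mathbb Z/n$. For a flat map $c\colon E\to G$, put
$$h(c)=|R|^{1-v}\cdot\#\{\text{flat maps }E\to R\rtimes G\text{ lifting }c\}.$$
These lifts are the 1-cocycles with coefficients in $R$ twisted by $c$, so they form a subgroup of $R^E$. Hence $h(c)$ is a product of powers of primes dividing $n$.

**Proposition.** *For each $r\ge|G|-1$ there is an involutory Hopf algebra $B_r$, of dimension $n^{r|G|}\dim A$, such that for all $M$*
$$K_{B_r}(M)=|G|^{1-v}\sum_c h(c)^r\,u_{\mathcal C}(c).\tag6$$

By (3), the right-hand side of (6) at $r=0$ is $I_{\mathcal C}(M)$.

*Proof.* The first step is to find a suitable factorisation of the group $\Gamma=R^r\rtimes G$.

Identify the $n$-th roots of unity with $\mathbb Z/n$, and let $V$ be the quotient of $R$ by the constant functions. It is a free $\mathbb Z/n$-module of rank $|G|-1$. The module $R$ is coinduced, so the connecting map $H^2(G,V)\to H^3(G,\mathbb Z/n)$ is onto. Choose a class which maps to that of $\omega$, and let
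$$1\to V\to P\to G\to1$$
be the corresponding extension. The class of an extension vanishes when pulled back to the extension itself. By naturality of the connecting map, the pull-back of $\omega$ to $P$ is a coboundary.

Let $G$ act on the functions $f\colon G\to V$ by $(gf)(x)=f(xg)$. This module is isomorphic to $R^{|G|-1}$. It contains $V$ as the submodule of functions $x\mapsto xy$ with $y\in V$. Evaluation at $1$ splits this inclusion as a map of abelian groups. So $N=R^r$ contains $V$ as a submodule, and $N=U\oplus V$ for some subgroup $U$. The subgroup $U$ need not be stable under $G$.

Since $H^2(G,N)=0$, the push-out of $P$ along $V\to N$ splits. This embeds $P$ in $\Gamma=N\rtimes G$, compatibly with the maps to $G$, and with $P\cap N=V$. Consequently each element of $\Gamma$ is uniquely the product of an element of $U$ and an element of $P$.

Now grade $\operatorname{Vec}_\Gamma$ by $G$ and put $\mathcal D=\mathcal C\times_G\operatorname{Vec}_\Gamma$. This category is spherical and integral, and its dimension $|N|\dim A$ is non-zero. A flat lift of $c$ to $\Gamma$ is an $r$-tuple of flat lifts to $R\rtimes G$, and each has weight $1$. So $u_{\operatorname{Vec}_\Gamma}(c)=h(c)^r$. By (3) and (4), the right-hand side of (6) is $I_{\mathcal D}(M)$.

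It remains to show that $\mathcal D$ is Morita equivalent to the modules of a Hopf algebra. The category $\mathcal D$ is graded by $\Gamma$. Let $\mathcal D_P$ be the part with degrees in $P$. It is obtained from $\operatorname{Rep}A\times_G\operatorname{Vec}_P$ by multiplying the associator by the pull-back of $\omega$. This is a coboundary, so the two categories are equivalent. Forgetting the action of $A$ and the grading by $P$ therefore gives a fibre functor on $\mathcal D_P$. By Ostrik's theorem on module categories, there is an algebra $Q$ in $\mathcal D_P$ whose category of right modules in $\mathcal D_P$ is equivalent to $\operatorname{Vec}$.

The subgroup $U$ maps trivially to $G$, so $\mathcal D$ contains $\operatorname{Vec}_U$ with its trivial associator. Let $J$ be the group algebra of $U$, regarded as an algebra in this subcategory. It is separable, because $|U|\ne0$ in $\mathbb F$. The category $\mathcal B$ of $J$-bimodules in $\mathcal D$ is thus a fusion category, Morita equivalent to $\mathcal D$. It acts on the category of $(J,Q)$-bimodules in $\mathcal D$ by the tensor product over $J$.

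By the factorisation of $\Gamma$, the functor $X\mapsto J\otimes X$ is an equivalence from $\mathcal D_P$ to the category of left $J$-modules in $\mathcal D$. Its inverse takes the summand with degrees in $P$. Both functors commute with tensoring on the right by objects of $\mathcal D_P$. So the category of $(J,Q)$-bimodules in $\mathcal D$ is equivalent to that of right $Q$-modules in $\mathcal D_P$, which is $\operatorname{Vec}$.

An action of $\mathcal B$ on $\operatorname{Vec}$ is a fibre functor. Hence $\mathcal B\simeq\operatorname{Rep}B_r$ for a Hopf algebra $B_r$, whose dimension is $\operatorname{FPdim}\mathcal D=n^{r|G|}\dim A$. The category of modules of the double of $B_r$ is $\mathcal Z(\mathcal B)\simeq\mathcal Z(\mathcal D)$, which is semisimple. So $B_r$ is involutory. Finally, (1) and Lemma 1 give $K_{B_r}=I_{\mathcal B}=I_{\mathcal D}$. ∎

### The proof of the theorem

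From here until the example, $\mathbb F$ has characteristic $p>0$.

*Proof of (i).* By Lemma 1, it may be assumed that $\mathcal C$ is itself the twist of $\operatorname{Rep}A$ by a cocycle $\omega$ on $G$. Since $\dim A\neq0$, the integer $n=|G|$ is prime to $p$. The group $H^3(G,\mathbb F^\times)$ is killed by $n$, so $\omega$ may be taken to be normalised with values in the $n$-th roots of unity.

Choose $r\ge|G|-1$ divisible by $p-1$. Each $h(c)$ is a non-zero element of the prime field, so $h(c)^r=1$. This choice of $r$ does not depend on $M$. Comparing (6) with (3) gives $K_{B_r}=I_{\mathcal C}$.

If $\mathcal C$ is Morita equivalent to $\operatorname{Vec}_G^\omega$, then $|G|\neq0$ in $\mathbb F$, and $A$ can be taken to be the algebra of functions on $G$. ∎

Part (ii) follows from a congruence in characteristic zero.

**Lemma 2.** *Let $p=2$, and let $\mathcal C$ be a weakly group-theoretical spherical fusion category over $\mathbb L$ whose Frobenius–Perron dimension is odd. There are a group $H$ of odd order and a 3-cocycle $\alpha$ on $H$ such that, for all $M$, the numbers $I_{\mathcal C}(M)$ and $I_{\operatorname{Vec}_H^\alpha}(M)$ lie in $\mathcal O$ and have the same reduction.*

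*Proof.* A fusion category of odd Frobenius–Perron dimension is integral [Gelaki and Nikshych 2008]. So $\mathcal Z(\mathcal C)$ is integral and weakly group-theoretical. Let $\operatorname{Rep}G$ be a maximal Tannakian subcategory of it. The de-equivariantisation $\mathcal A$ of the centraliser of $\operatorname{Rep}G$ is called the core. The core of an integral weakly group-theoretical braided category is pointed [Natale 2018, Theorem 1.1].

The category $\mathcal A$ is Witt equivalent to $\mathcal Z(\mathcal C)$, so it is the centre of some fusion category $\mathcal E_1$ [Davydov, Müger, Nikshych and Ostrik 2013, §5]. It follows that $\mathcal C$ is Morita equivalent to a $G$-graded category $\mathcal E$ with trivial component $\mathcal E_1$ [Etingof, Nikshych and Ostrik 2011, Theorem 1.3]. Give $\mathcal E$ its standard structure. Both $|G|$ and $\dim\mathcal E_1$ are odd, and $I_{\mathcal C}=I_{\mathcal E}$ by Lemma 1.

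Let $\mathcal E^{(k)}$ be the fibre product of $k$ copies of $\mathcal E$, and write $u=u_{\mathcal E}$. By (3) and (4),
$$I_{\mathcal E^{(k)}}(M)=|G|^{1-v}\sum_c u(c)^k.\tag7$$

The next step is to show that $\mathcal E^{(k)}$ is group-theoretical when $4$ divides $k$. A $G$-graded category is group-theoretical if and only if the centre of its trivial component contains a $G$-stable Lagrangian subcategory [Gelaki, Naidu and Nikshych 2009, Corollary 3.10]. Here that centre is $\mathcal A^{\boxtimes k}$, and $G$ acts on it diagonally.

The category $\mathcal A$ is given by an abelian group $X$ of odd exponent $m$, with a non-degenerate quadratic form $\theta$ whose values are $m$-th roots of unity. As $m$ is odd, there are integers $a,b$ with $a^2+b^2\equiv-1$ modulo $m$. Consider the subgroup
$$Y=\{(x,\ y,\ ax+by,\ bx-ay):x,y\in X\}\subset X^4.\tag8$$
When the quadratic form of $X^4$ is evaluated on this element, the cross terms cancel and the value is $(\theta(x)\theta(y))^{1+a^2+b^2}=1$. Also $|Y|^2=|X^4|$, so $Y$ is Lagrangian. It is preserved by every automorphism of $X$ acting diagonally. Thus $Y^{k/4}$ gives the required subcategory.

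By Lemma 1, for each such $k$ the left-hand side of (7) is the invariant of some $\operatorname{Vec}_H^\alpha$, with $H$ and $\alpha$ independent of $M$. The order $|H|=|G|(\dim\mathcal E_1)^k$ is odd. The invariant is $|H|^{1-v}$ times a sum of roots of unity, so it lies in $\mathcal O$.

It follows that the rational function $\sum_c(1-u(c)^4t)^{-1}$ has all its Taylor coefficients in $\mathcal O$. It therefore has no pole with $|t|<1$. In characteristic zero it does have a pole at $u(c)^{-4}$ whenever $u(c)\neq0$. Hence every $u(c)$ lies in $\mathcal O$.

The category $\mathcal E$ is defined over a number field, by Ocneanu rigidity [Etingof, Nikshych and Ostrik 2005]. So there is a single number field containing $u(c)$ for all $M$ and all $c$. The reductions of the $u(c)$ then lie in a single finite field, with $q\ge4$ elements say, where $q$ is a power of $2$. Thus $u(c)^q$ and $u(c)$ have the same reduction. By (7), so do $I_{\mathcal E^{(q)}}(M)$ and $I_{\mathcal E}(M)$. Since $4$ divides $q$, this proves the lemma. ∎

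*Proof of (ii).* The lift $\widehat{\mathcal C}$ is weakly group-theoretical, so its Frobenius–Perron dimension is an integer, equal to its dimension. This integer reduces to $\dim\mathcal C\ne0$, so it is odd. Apply Lemma 2, taking the values of $\alpha$ to be $|H|$-th roots of unity, and let $\bar\alpha$ be the reduction of $\alpha$. Then $I_{\mathcal C}=I_{\operatorname{Vec}_H^{\bar\alpha}}$, which is realised by (i). ∎

The same argument applies to surgery invariants. Let $\tau_{\mathcal M}$ be the Reshetikhin–Turaev invariant of a modular category $\mathcal M$, normalised to be $1$ on $S^3$. In characteristic two it involves no choice of square root.

**Corollary.** *If $p=2$ and $\mathcal M$ is a weakly group-theoretical modular category over $\mathbb F$, then $\tau_{\mathcal M}=K_B$ for an involutory Hopf algebra $B$ of non-zero dimension.*

*Proof.* By rigidity, $\mathcal M$ is defined over a finite field with $q\ge4$ elements. So $\tau_{\mathcal M}=\tau_{\mathcal M}^q=\tau_{\mathcal M^{\boxtimes q}}$.

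The lift of $\mathcal M$ is integral of odd dimension, so its core is pointed of odd order. By (8), the fourth power of the core is Witt trivial. Hence the lift of $\mathcal M^{\boxtimes q}$ is the centre of a fusion category $\mathcal C$ over $\mathbb L$. This category is a quotient of its centre, so it is weakly group-theoretical, and its dimension is odd.

A category of odd dimension has no grading by $\mathbb Z/2$, so the spherical structure on $\mathcal Z(\mathcal C)$ is unique. By (5), $\tau_{\mathcal M^{\boxtimes q}}$ is the reduction of $I_{\mathcal C}$. Now apply Lemma 2 and (i). ∎

*Proof of (iii).* Let $S$ and $t$ be the modular matrices of $\mathcal Z(\widehat{\mathcal C})$, and put $s=S/\dim\widehat{\mathcal C}$. The index $0$ denotes the unit object. Let $\nu$ be a multiple of the order of $t$, and let $a,b$ be integers with $ab\equiv1$ modulo $\nu$.

The following facts are Theorem II of Dong, Lin and Ng [2015]. The entries of $s$ lie in the field of $\nu$-th roots of unity. If $\sigma$ is the automorphism which raises these roots to the power $a$, then $\sigma(s)s^{-1}$ is a signed permutation matrix, and
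$$\sigma(s)s^{-1}=t^ast^bst^as^{-1}.$$

Let $M_{a,b}$ be obtained by surgery on the Hopf link with framings $a$ and $b$. Now $t_{00}=1$, and $s$ and $s^{-1}$ have the same column $0$. So (5) gives
$$Z_{\widehat{\mathcal C}}(M_{a,b})=(st^bst^as)_{00}=(\sigma(s)s^{-1})_{00}.\tag9$$

Suppose that $I_{\mathcal C}=K_B$, and choose $\nu$ so that it also serves for the lift of $\operatorname{Rep}B$. For that category, with its standard structure, row $0$ of $s$ is rational, so (9) equals $1$. By (1), $K_B(M_{a,b})=\dim B\ne0$. Hence (9) is non-zero for $\widehat{\mathcal C}$ as well. This means that $\sigma$ preserves row $0$ of $s$ up to sign, so it fixes each dimension $d_x=s_{0x}/s_{00}$. This holds for all $\sigma$. The $d_x$ are algebraic integers, so they are rational integers.

Every character of the Grothendieck ring of $\mathcal Z(\widehat{\mathcal C})$ has the form $x\mapsto S_{xy}/d_y$. Let $y$ give the Frobenius–Perron character. The orthogonality of the columns of $S$ gives
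$$\sum_x(\operatorname{FPdim}x)^2=d_y^{-2}\sum_xd_x^2\le\sum_xd_x^2,$$
since $d_y$ is a non-zero integer. But $|d_x|\le\operatorname{FPdim}x$ for every $x$, so equality holds in each case. Thus $\mathcal Z(\widehat{\mathcal C})$ is integral, and therefore so is $\mathcal C$. ∎

### An example

Suppose that the characteristic is not two. Let $\mathcal C=\operatorname{Vec}_{\mathbb Z/2}^\omega$ with $\omega$ non-trivial, and write $H^1=H^1(M;\mathbb Z/2)$. Then
$$I_{\mathcal C}(M)=\sum_{x\in H^1}(-1)^{\langle x^3,[M]\rangle}.$$
This is $2$ on $S^1\times S^2$ and $0$ on $\mathbb{RP}^3$. In characteristic zero, the first value would force a realising Hopf algebra to have dimension $2$. It would then be the group algebra of $\mathbb Z/2$, whose invariant on $\mathbb{RP}^3$ is $2$. So $I_{\mathcal C}$ is not realised in characteristic zero.

In odd characteristic a group algebra suffices, and this can be checked without the Proposition. Let $T_r$ be the extraspecial group of order $2^{2r+1}$ with quadratic form
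$$f=y_1^2+y_1z_1+z_1^2+\sum_{i=2}^ry_iz_i.$$
The Kuperberg invariant of its group algebra is $|\operatorname{Hom}(\pi_1M,T_r)|$. A tuple of classes $y_i,z_i\in H^1$ lifts to $T_r$ exactly when $f=0$ in $H^2(M;\mathbb Z/2)$, and it then has $|H^1|$ lifts. By Poincaré duality the number of homomorphisms is
$$\sum_{x,\,y_i,\,z_i\in H^1}(-1)^{\langle xf,[M]\rangle}.$$

The sum of $(-1)^{\langle xyz,[M]\rangle}$ over $y$ and $z$ is $h(x)=|H^1|\cdot\#\{y:xy=0\}$, which is a power of $2$. On an orientable 3-manifold $x^2y=xy^2$, so
$$x(y^2+yz+z^2)=x(y+x)(z+x)+x^3.$$
Therefore
$$|\operatorname{Hom}(\pi_1M,T_r)|=\sum_{x\in H^1}(-1)^{\langle x^3,[M]\rangle}h(x)^r,$$
which has the form (6). If $2^r\equiv1$ modulo $p$, this equals $I_{\mathcal C}(M)$ in $\mathbb F$. In characteristic three, for instance, $I_{\mathcal C}$ is the Kuperberg invariant of a group algebra of dimension $32$.
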